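\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\TT{\mathbb T}
\newcommand\cO{\mathcal O}
\newcommand\cU{\mathcal U}
\newcommand\fn{\mathfrak n}
\newcommand\fh{\mathfrak h}
\newcommand\fl{\mathfrak l}
\newcommand\fr{\mathfrak r}
\newcommand\fs{\mathfrak s}
\newcommand\fz{\mathfrak z}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Primary Projections on Compact Nilmanifolds]
{$L^p$ Bounds for Primary Projections on Compact Nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
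A primary projection on a compact nilmanifold is known to preserve continuity exactly when its coadjoint orbit is flat. We prove that in step $s$ the orbit must already be flat if the projection sends H\"older functions into $L^p$ for a single $p>s(s-1)$. This exponent is optimal for every $s\geq3$. For two-dimensional orbits we find the critical regularity for each $p$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the behaviour on Lebesgue spaces of the projections that make up the Fourier expansion on a compact nilmanifold.

Let $N$ be a connected, simply connected nilpotent Lie group with Lie algebra $\fn$. Let $\Gamma$ be a lattice in $N$, and give $M=\Gamma\backslash N$ its invariant probability measure. Under right translations $L^2(M)$ is a direct sum of irreducible representations, whose multiplicities were found by C.~C. Moore, R. Howe and L. Richardson \cite{Mo,H,R1}. If $\pi$ is one of them, the \emph{primary projection} $P_\pi$ is the orthogonal projection onto the sum of all subspaces equivalent to $\pi$. Thus
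$$
f=\sum_\pi P_\pi f,\qquad f\in L^2(M).
$$
Kirillov's theory attaches to $\pi$ a coadjoint orbit $\cO_\pi\subset\fn^*$, which is called \emph{flat} if it is an affine subspace. In step one or two all orbits are flat.

On a torus each term of the expansion is bounded by $\|f\|_1$. On a general nilmanifold even a single term may be worse than $f$. The projections preserve smooth functions \cite{AB}, and the question of continuity was settled by the work of J. Brezin \cite{Br}, Richardson \cite{R2} and R. Penney \cite{P}.

\begin{theorem}[Brezin, Richardson, Penney]\label{classical}
The projection $P_\pi$ maps $C(M)$ into itself if and only if $\cO_\pi$ is flat.
\end{theorem}

Formulas for the distribution kernels are given in \cite{CGP}, norm inequalities for flat orbits in \cite{NR}, and results on solvmanifolds in \cite{R2,Pf}. Theorem \ref{classical} leaves open what happens for $1<p<\infty$. It does not exclude that $P_\pi$ behaves like a singular integral, bounded on all these $L^p$ spaces and failing only at the ends of the scale. We know of no earlier result on this question for a non-flat orbit.

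We show that such behaviour never occurs, and we find the exact exponent beyond which flatness is forced. Below, $C^\sigma(M)$, $0<\sigma<1$, is the H\"older space of a Riemannian metric on $M$, and $1/p+1/p'=1$.

\begin{theorem}\label{main}
Let $s\geq3$, and suppose that $N$ has step at most $s$.
\begin{enumerate}[(I)]
\item If $\cO_\pi$ is flat, then $P_\pi$ is a contraction on $L^p(M)$ for $1\leq p\leq\infty$.
\item If $\cO_\pi$ is not flat and $p>s(s-1)$, then there is a H\"older continuous function $f$ with $P_\pi f\notin L^p(M)$. In particular, $P_\pi$ is unbounded on $L^p(M)$ and on $L^{p'}(M)$.
\item There are an $s$-step nilmanifold $M$ and a representation $\pi$ in $L^2(M)$ with non-flat orbit, such that $P_\pi f\in L^{s(s-1)}(M)$ for every H\"older continuous $f$.
\end{enumerate}
\end{theorem}

The threshold does not depend on the dimension of $N$ or on the lattice. It comes from the restriction form of Vinogradov's mean value theorem, proved in \cite{BDG} and again in \cite{W}; the case $k=2$ is due to J. Bourgain \cite{B}. We write $e(t)=e^{2\pi it}$ and $\TT=\RR/\ZZ$.

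\begin{theorem}[Bourgain, Demeter, Guth]\label{vino}
Let $k\geq2$ and $p=k(k+1)$. For every $\epsilon>0$ the inequality
\begin{equation}\label{restriction}
\Big\|\sum_{|n|\leq K}a_n\,e(nx_1+\dots+n^kx_k)\Big\|_{L^p(\TT^k)}
\leq B\Big(\sum_{|n|\leq K}|a_n|^2\Big)^{1/2}
\end{equation}
holds for all $K\geq1$, with $B=C_{k,\epsilon}K^\epsilon$.
\end{theorem}

For orbits of dimension two this leads to estimates for every $p\geq2$. Put
$$
\sigma_k(p)=\frac1{2k}-\frac{k+1}{2p}\,.
$$

\begin{theorem}\label{two}
Suppose that $\cO_\pi$ has dimension two and that its affine hull has dimension $k+1$, with $k\geq2$.
\begin{enumerate}[(I)]
\item Let $2\leq p\leq\infty$ and $0<\sigma<1$. Then $P_\pi$ maps $C^\sigma(M)$ into $L^p(M)$ if $\sigma>\sigma_k(p)$, and it does not if $\sigma<\sigma_k(p)$.
\item Let $2<p<\infty$. Then $P_\pi$ is bounded on $L^p(M)$ if and only if \eqref{restriction} holds for this $p$ with $B$ independent of $K$. This is the case when $p\leq2k$.
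\end{enumerate}
\end{theorem}

Hence a non-flat orbit can have a projection that is bounded for some $p\ne2$. Theorem \ref{two} covers every non-flat orbit when $\dim N\leq5$. Indeed, an orbit is closed and lies in an affine hyperplane, so an orbit of codimension one is flat.

The proofs start from the fact that $P_\pi$ often acts separately on the orbits of a normal subgroup. For the positive results we apply a restriction inequality on these fibres and then integrate in the remaining variables. The same device was used for sublaplacians on two-step groups in \cite{Mu,CC}.

For the negative results we argue by induction, using Kirillov's lemma. A minimal non-flat orbit turns out to be swept out by a one-parameter family of affine subspaces. If they are parallel, $P_\pi$ contains the Fourier projection onto a moment curve, which we treat with W. Rudin's theory of $\Lambda(p)$ sets \cite{Ru}. If they are not, we use random signs and overlapping strips, in the spirit of C. Fefferman's argument for the ball multiplier \cite{F}. Both cases lead to the bound $s(s-1)$.

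Section 2 treats the model operator. Section 3 describes the action of $P_\pi$ on fibres and disposes of flat orbits. Theorem \ref{two} is proved in Section 4 and Theorem \ref{main} in Section 5, where we also say what remains undecided.

\section{Estimates for a unipotent orbit of characters}

We measure distances on a nilmanifold with a left-invariant Riemannian metric. The constants implied by $\lesssim$ never depend on the large integer $K$.

\begin{definition}
A bounded operator on the $L^2$ space of a compact nilmanifold is of \emph{type $(\sigma,p)$} if it maps $C^\sigma$ into $L^p$. By the closed graph theorem it is then bounded between these spaces.
\end{definition}

Let $M_L=\Gamma_L\backslash L$ be a compact nilmanifold, and let $\fl$ be the Lie algebra of $L$. We call $\eta\in\fl^*$ an \emph{integral character} if it vanishes on $[\fl,\fl]$ and takes integer values on $\log\Gamma_L$. These functionals form a discrete group. Each of them defines a smooth map $x\mapsto\eta(\log x)$ from $M_L$ to $\TT$, which we also denote by $\eta$. The functions $e(\eta)$ are orthonormal. It follows that $j$ linearly independent integral characters define a measure-preserving map $M_L\to\TT^j$.

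Let $A$ be a unipotent automorphism of $\fl$ with $A(\log\Gamma_L)=\log\Gamma_L$. For a nonzero integral character $\eta$ set
$$
\eta^{(j)}=\eta\circ(A-I)^j .
$$
The largest $k$ with $\eta^{(k)}\neq0$ is the \emph{degree} of $\eta$. Since $A-I$ is nilpotent, the integral characters $\eta^{(0)},\dots,\eta^{(k)}$ are linearly independent, and
\begin{equation}\label{binomial}
\eta\circ A^t=\sum_{j=0}^k\binom tj\eta^{(j)},\qquad t\in\RR .
\end{equation}
The model operator is
$$
Q_\eta g=\sum_{n\in\ZZ}\langle g,\chi_n\rangle\chi_n,
\qquad \chi_n=e(\eta\circ A^n).
$$
Put $\Phi=(\eta^{(1)},\dots,\eta^{(k)}):M_L\to\TT^k$ and $\nu(n)=\big(\binom n1,\dots,\binom nk\big)$. By \eqref{binomial} we have $\chi_n=\chi_0\,e(\nu(n)\cdot\Phi)$. So, if $\Pi$ is the Fourier projection of $L^2(\TT^k)$ onto the frequencies $\nu(n)$,
\begin{equation}\label{model}
Q_\eta(\chi_0\cdot G\circ\Phi)=\chi_0\cdot(\Pi G)\circ\Phi,
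\qquad G\in L^2(\TT^k).
\end{equation}

\begin{proposition}\label{curve}
Suppose that $\eta$ has degree $k\geq2$. Then both assertions of Theorem \ref{two} hold with $Q_\eta$ and $M_L$ in place of $P_\pi$ and $M$. For the necessity of the conditions it is enough to test $Q_\eta$ on functions of the form $\chi_0\cdot G\circ\Phi$.
\end{proposition}

\begin{proof}
The polynomials $n,\dots,n^k$ are obtained from $\binom n1,\dots,\binom nk$ by a nonsingular integer matrix. Such a matrix induces a measure-preserving map of $\TT^k$. Hence the left-hand side of \eqref{restriction} equals
$$
\Big\|\sum a_n\,e(\nu(n)\cdot x)\Big\|_{L^p(\TT^k)}
=\Big\|\sum a_n\chi_n\Big\|_{L^p(M_L)} .
$$
By Newton's identities, two $k$-tuples of integers with the same first $k$ power sums differ by a permutation. So \eqref{restriction} holds for $p=2k$ with $B=(k!)^{1/2k}$. In particular $\|\Pi G\|_4\lesssim\|\Pi G\|_2$, and H\"older's inequality gives
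\begin{equation}\label{L1}
\|\Pi G\|_2\lesssim\|\Pi G\|_1 .
\end{equation}

We prove (II) first. If \eqref{restriction} holds uniformly in $K$, then $\|Q_\eta g\|_p\lesssim\|g\|_2\leq\|g\|_p$. Conversely, if $Q_\eta$ is bounded on $L^p$, then by \eqref{model} so is $\Pi$, and therefore $\Pi$ is bounded on $L^{p'}$. By \eqref{L1} it maps $L^{p'}$ into $L^2$. By duality it maps $L^2$ into $L^p$, which is \eqref{restriction} with a uniform constant.

For the positive part of (I), take $g\in C^\sigma$ and put $a_n=\langle g,\chi_n\rangle$. Choose $W\in\fl$ with $\eta^{(k)}(W)\ne0$. For large $K$ and $K\leq|n|<2K$, the number $|\eta(A^nW)|$ is comparable to $K^k$. If $h=\exp(cK^{-k}W)$ with $c$ small, then $|\chi_n(h)-1|\gtrsim1$ for these $n$. Bessel's inequality yields
$$
\sum_{K\leq|n|<2K}|a_n|^2
\lesssim\|g(\cdot\,h)-g\|_2^2
\lesssim K^{-2k\sigma}\|g\|_{C^\sigma}^2 .
$$
Interpolate Theorem \ref{vino} with the trivial bound $B\lesssim K^{1/2}$ for $p=\infty$. Since $k\sigma_k(p)=\frac12-\frac{k(k+1)}{2p}$, we obtain
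$$
\Big\|\sum_{K\leq|n|<2K}a_n\chi_n\Big\|_p
\lesssim K^{k\max\{\sigma_k(p),0\}-k\sigma+\epsilon}\|g\|_{C^\sigma}.
$$
This can be summed over dyadic $K$ when $\sigma>\max\{\sigma_k(p),0\}$.

For the negative part, let $F$ be the product of Fej\'er kernels with
$$
\widehat F(\nu)=\prod_{j=1}^k\big(1-|\nu_j|K^{-j}\big)_+ .
$$
Then $\|F\|_1=1$ and $\|F\|_\infty=K^{k(k+1)/2}$, so $\|F\|_{p'}\leq K^{k(k+1)/2p}$. Put $D=\Pi F$. We have $\widehat F(\nu(n))\geq2^{-k}$ for $0\leq n\leq K/2$, and \eqref{L1} gives $\|D\|_1\gtrsim K^{1/2}$.

Let $V$ be the product of de la Vall\'ee Poussin kernels with $\widehat V=1$ on the support of $\widehat F$, and set $G=V*(D/|D|)$. This is a trigonometric polynomial of degree $O(K^k)$ with $\|G\|_\infty\lesssim1$. By Bernstein's inequality, $\|G\|_{C^\sigma}\lesssim K^{k\sigma}$. On the other hand,
$$
K^{1/2}\lesssim\|D\|_1=\langle G,D\rangle=\langle\Pi G,F\rangle
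\leq K^{k(k+1)/2p}\,\|\Pi G\|_p .
$$
If $Q_\eta$ is of type $(\sigma,p)$, then \eqref{model} gives $K^{k\sigma_k(p)}\lesssim K^{k\sigma}$ for all $K$. Thus $\sigma\geq\sigma_k(p)$.
\end{proof}

\section{Primary projections along the fibres of a nilmanifold}

We use the following standard facts \cite{K,Mo,CG}. The rational span of $\log\Gamma$ is a rational form of $\fn$. A connected subgroup $H$ is \emph{rational} if its Lie algebra $\fh$ is, and then $\Gamma_H=\Gamma\cap H$ is a lattice in $H$. The terms of the upper central series are rational. If $\pi$ occurs in $L^2(M)$, then $\cO_\pi$ contains a rational point. Every rational point has a rational polarization. Finally, if $H$ is connected and normal, then $\pi|_H$ is a direct integral of representations $\tau\in\widehat H$ whose orbits lie in
$$
\cO_\pi|_\fh=\{\xi|_\fh:\xi\in\cO_\pi\}.
$$
Orbits are normalized so that the character $e(\xi\circ\log)$ corresponds to $\xi$.

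Let $H$ be a rational normal subgroup and put $M_H=\Gamma_H\backslash H$. The image of $\Gamma$ in $N/H$ is a lattice. Choose for it a relatively compact fundamental domain with nonempty interior, and lift this domain by a smooth section to a set $\cU\subset N$. The map $(x,u)\mapsto xu$ identifies $M_H\times\cU$ with $M$ as measure spaces, and it is a diffeomorphism over the interior of $\cU$. For a function $f$ on $M$ we write $f_u(x)=f(xu)$.

\begin{definition}
Let $T$ and $Q$ be bounded operators on $L^2(M)$ and $L^2(M_H)$. We say that $T$ \emph{acts on the fibres of $H$ as} $Q$ if $(Tf)_u=Qf_u$ for every $f\in L^2(M)$ and almost every $u\in\cU$.
\end{definition}

\begin{lemma}\label{transfer}
Suppose that $T$ acts on the fibres of $H$ as $Q$, and let $2\leq p\leq\infty$. Then $T$ is bounded on $L^p$ if and only if $Q$ is, and $T$ is of type $(\sigma,p)$ if and only if $Q$ is.
\end{lemma}

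\begin{proof}
If $f\in C^\sigma(M)$, the functions $f_u$ are bounded in $C^\sigma(M_H)$. So an estimate for $Q$ gives the one for $T$ after integration in $u$. For the converse, apply $T$ to $f(xu)=g(x)\beta(u)$, where $\beta$ is a fixed smooth bump function supported in the interior of $\cU$.
\end{proof}

\begin{proposition}\label{fibres}
Let $\pi\in\widehat N$, and let $H$ be a rational normal subgroup such that
\begin{equation}\label{saturated}
\cO_\pi+\fh^\perp=\cO_\pi .
\end{equation}
Then $P_\pi$ acts on the fibres of $H$ as the sum $Q$ of the primary projections of $L^2(M_H)$ whose orbits lie in $\cO_\pi|_\fh$.
\end{proposition}

Here $P_\pi=0$ if $\pi$ does not occur in $L^2(M)$.

\begin{proof}
Let $\Sigma\subset\widehat H$ consist of the representations whose orbits lie in $\cO_\pi|_\fh$. This set is Borel and invariant under conjugation by $N$. Since $H$ is of type I, each of its unitary representations has a canonical projection-valued measure on $\widehat H$, compatible with direct sums and direct integrals \cite[\S8.6]{D}. Let $E$ be the value at $\Sigma$ of this measure for the action of $H$ on $L^2(M)$. We compute $E$ in two ways.

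For $\pi'\in\widehat N$, the set $\cO_{\pi'}|_\fh$ is a single $N$-orbit in $\fh^*$. It meets $\cO_\pi|_\fh$ only if $\cO_{\pi'}$ meets $\cO_\pi+\fh^\perp$, and by \eqref{saturated} this means $\pi'=\pi$. Therefore $E$ is the identity on the $\pi$-primary summand and vanishes on the others. That is, $E=P_\pi$.

Next, $f(xuh)=f_u(x\cdot uhu^{-1})$ for $h\in H$. So the action of $H$ on $L^2(M)$ is the direct integral over $\cU$ of the conjugates by $u$ of its action on $L^2(M_H)$. As $\Sigma$ is invariant under conjugation, $E$ acts on almost every fibre as $Q$.
\end{proof}

The flat case of Theorem \ref{main} is classical. We derive it here because the formula will be needed later.

\begin{lemma}\label{flat}
Suppose that $\pi$ occurs in $L^2(M)$ and that $\cO_\pi$ is flat. Then $\cO_\pi=\xi+\fr^\perp$, where $\fr$ is a rational ideal containing the centre of $\fn$. The function $\chi=e(\xi\circ\log)$ is a character of $R=\exp\fr$, trivial on $\Gamma_R$ and invariant under conjugation by $N$, and
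\begin{equation}\label{average}
P_\pi f(\Gamma x)=\int_{M_R}f(\Gamma rx)\,\overline{\chi(r)}\,dr .
\end{equation}
In particular, $P_\pi$ is a contraction on every $L^p(M)$.
\end{lemma}

\begin{proof}
Let $\xi\in\cO_\pi$ be rational, and let $\fr$ be the Lie algebra of its stabilizer. It is rational and contains the centre. The tangent space of the orbit at $\xi$ is $\fr^\perp$. So $\cO_\pi=\xi+\fr^\perp$, all points of the orbit have the same stabilizer, and $\fr$ is an ideal.

The set $\cO_\pi|_\fr$ is the single point $\xi|_\fr$. Hence $\chi$ is an invariant character. By Proposition \ref{fibres}, $P_\pi$ acts on the fibres of $R$ as the projection onto the $\chi$-eigenspace of $L^2(M_R)$. This space is nonzero, so $\chi$ is trivial on $\Gamma_R$ and spans it. Formula \eqref{average} follows.
\end{proof}

\section{Restriction estimates for two-dimensional orbits}

\begin{proof}[Proof of Theorem \ref{two}]
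Let $\fh$ be a rational polarization at a rational point of $\cO_\pi$. It has codimension one, so it is an ideal. The $H$-orbit of that point $\xi$ is $\xi+\fh^\perp$, by Puk\'anszky's condition, which always holds for nilpotent groups \cite{CG}. Since $\fh^\perp$ is $N$-invariant, we get \eqref{saturated}.

Pick $\gamma\in\Gamma\setminus H$ and put $A=\Ad\gamma|_\fh$. The points of $\cO_\pi|_\fh$ vanish on $[\fh,\fh]$, and they form one orbit of the group $\{A^t\}_{t\in\RR}$. By Proposition \ref{fibres}, $P_\pi$ acts on the fibres of $H$ as the projection $Q$ onto the span of the functions $e(\eta')$, where $\eta'$ runs over the integral characters in this orbit. As $Q\ne0$, there is at least one of them, say $\eta$.

By \eqref{binomial} and \eqref{saturated}, the dimension of the affine hull of $\cO_\pi$ exceeds the degree of $\eta$ by one. So $\eta$ has degree $k$, and so does each $\eta\circ A^t$.

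Let $\mathcal T$ be the set of real $t$ for which $\eta\circ A^t$ is integral. Then $\mathcal T+\ZZ=\mathcal T$. Moreover $\mathcal T\cap[0,1)$ is finite, because $t\mapsto\eta\circ A^t$ is continuous and injective and the integral characters form a discrete group. Thus
$$
Q=\sum_{t\in\mathcal T\cap[0,1)}Q_{\eta\circ A^t}
$$
is a finite sum of model operators of degree $k$. The positive assertions now follow from Proposition \ref{curve} and Lemma \ref{transfer}.

For the converse assertions, suppose that $\eta\circ A^t-\eta$ is an integer combination of $\eta^{(1)},\dots,\eta^{(k)}$. The coefficient of $\eta^{(1)}$ in \eqref{binomial} shows that $t\in\ZZ$. Hence $Q$ and $Q_\eta$ agree on the functions $\chi_0\cdot G\circ\Phi$, and we conclude again by Proposition \ref{curve} and Lemma \ref{transfer}.
\end{proof}

\section{Estimates for arbitrary orbits}

Fix $s\geq3$ and $s(s-1)<p<\infty$; the case $p=\infty$ of Theorem \ref{main} (II) follows from the finite one. In this section we call an operator \emph{regular} if it is of type $(\sigma,p)$ for every $\sigma\in(0,1)$. We have to prove that if $N$ has step at most $s$ and $P_\pi\neq0$ is regular, then $\cO_\pi$ is flat. The proof is by induction on $\dim N$. We may assume that $N$ is not abelian.

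\subsection*{Reduction to a family of flat orbits}

Let $\fz$ be the centre of $\fn$. All points of $\cO_\pi$ have the same restriction to $\fz$, and its kernel $\fz_0$ is rational. If $\fz_0\neq0$, then $\pi$ descends to $N/\exp\fz_0$, and its primary summand consists of functions on the corresponding quotient of $M$. The primary projection there is regular, and the inductive hypothesis applies. So we assume that $\dim\fz=1$ and that $\cO_\pi$ does not annihilate $\fz$.

Choose $Y\in\log\Gamma$ in the second centre, but not in $\fz$. Its centralizer $\fh$ is a rational ideal of codimension one. For $\xi\in\cO_\pi$ and $W\in\fn$ we have
$$
\xi(e^{y\ad Y}W)=\xi(W)+y\,\xi([Y,W]),
$$
and the functional $\xi([Y,\cdot\,])$ spans $\fh^\perp$. So \eqref{saturated} holds. By Proposition \ref{fibres} and Lemma \ref{transfer}, $P_\pi$ acts on the fibres of $H$ as a nonzero regular operator $Q$.

Choose $\gamma=\exp X\in\Gamma\setminus H$, and put $A=\Ad\gamma|_\fh$ and $Z=[X,Y]$. Then $Z$ spans $\fz$ and $A^tY=Y+tZ$. Conjugation by $\gamma$ induces a measure-preserving diffeomorphism $\alpha$ of $M_H$.

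Let $\cO_0\subset\cO_\pi|_\fh$ be the orbit of a representation occurring in $L^2(M_H)$, and let $\eta\in\cO_0$. Then
\begin{equation}\label{swept}
\cO_\pi|_\fh=\bigcup_{t\in\RR}\cO_t,\qquad \cO_t=\cO_0\circ A^t,
\end{equation}
and $Q$ is the sum of the primary projections $P_t$ of $L^2(M_H)$ attached to the orbits $\cO_t$. Composition with $\alpha^n$ carries the range of $P_0$ onto that of $P_n$. In particular $P_n\ne0$ for all $n\in\ZZ$.

The subgroup $\exp\RR Y$ is central in $H$ and acts on $M_H$ as a circle. We say that $g$ has \emph{$Y$-frequency} $j$ if $g(x\exp yY)=e(jy)g(x)$ for all $y$. The range of $P_t$ has $Y$-frequency $c+t\mu$, where $c=\eta(Y)$ and $\mu=\eta(Z)\neq0$. Taking $t=0$ and $t=1$, we see that $c$ and $\mu$ are integers.

The projections onto the $Y$-frequency $c$, and onto the $Y$-frequencies in $c+\mu\ZZ$, are averages of translations with unimodular weights. So they are contractions on $L^p$. Composing them with $Q$, we find that
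$$
P_0\qquad\text{and}\qquad\sum_{n\in\ZZ}P_n
$$
are regular. By the inductive hypothesis $\cO_0$ is flat. We apply Lemma \ref{flat} to $H$ and write
$$
\cO_0=\eta+\fr^\perp,\qquad \fr_n=A^{-n}\fr,\qquad R_n=\exp\fr_n,\qquad
\chi_n=e(\eta\circ A^n\circ\log)|_{R_n},
$$
where $\fr^\perp$ is taken in $\fh^*$. Each $\fr_n$ is a rational ideal of $\fh$ containing $Y$ and $\fz$, and $P_n$ is given by \eqref{average} with $R_n$ and $\chi_n$.

Now put $\fs=\sum_{n\in\ZZ}\fr_n$ and $S=\exp\fs$. This is a rational normal subgroup of $H$, invariant under conjugation by $\gamma$. So $\alpha$ also acts on $M_S$. By \eqref{average}, $P_n$ acts on the fibres of $S$ as
$$
E_ng(\Gamma_Sx)=\int_{M_{R_n}}g(\Gamma_Srx)\,\overline{\chi_n(r)}\,dr .
$$
This is the orthogonal projection of $L^2(M_S)$ onto the functions with $g(xr)=\chi_n(r)g(x)$ for $r\in R_n$. It is nonzero, and its range has $Y$-frequency $c+n\mu$. One more use of Lemma \ref{transfer} shows that
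\begin{equation}\label{Eregular}
E=\sum_{n\in\ZZ}E_n\quad\text{is regular on }M_S .
\end{equation}

\subsection*{Non-parallel subspaces}

The next proposition is the core of the argument.

\begin{proposition}\label{rotating}
If \eqref{Eregular} holds, then $\fs=\fr$.
\end{proposition}

\begin{proof}
Suppose that $\fr\ne\fs$. We construct bounded functions $g$, with Lipschitz constant polynomial in $K$, for which $\|Eg\|_p$ grows like a power of $K$.

\smallskip
\emph{Step 1: characters that separate the subgroups.}
Since $\fs$ is nilpotent and $\fr$ is a proper subalgebra, the rational subspace $\fr+[\fs,\fs]$ is proper. So there is a nonzero integral character $\kappa$ of $M_S$ that vanishes on $\fr$. Put $\kappa_n=\kappa\circ A^n$. It vanishes on $\fr_n$, and in particular on $Y$.

We have $(A-I)^{s-1}\fs\subset\fz\subset\fr$, because $N$ has step at most $s$. Therefore the degree $l$ of $\kappa$ satisfies
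\begin{equation}\label{degree}
l\leq s-2 .
\end{equation}
The map $j\mapsto\kappa_j|_\fr$ is polynomial. It is not identically zero, since the spaces $A^j\fr$ span $\fs$. Choose an integer $q\geq1$ larger than the absolute values of its integer zeros, and let $J=\{q,2q,\dots,Kq\}$. For distinct $m,n\in J$ the character $\kappa_m$ does not vanish on $\fr_n$. Consequently, for every continuous $\psi$ on $\TT$ and every $x\in S$,
\begin{equation}\label{equi}
\int_{M_{R_n}}\psi\big(\kappa_m(\Gamma_Srx)\big)\,dr=\int_\TT\psi,
\qquad m,n\in J,\quad m\ne n .
\end{equation}

\smallskip
\emph{Step 2: strips.}
Let $|\cdot|_\TT$ be the distance from $0$ in $\TT$. Choose $\psi:\TT\to[0,1]$ with Lipschitz constant $O(K)$, equal to $1$ where $|t|_\TT\leq1/(8K)$ and to $0$ where $|t|_\TT\geq1/(4K)$. For $n\in J$ define
$$
\psi_n=\psi\circ\kappa_n,\qquad
b_n=\psi_n\prod_{m\in J,\ m\ne n}(1-\psi_m).
$$
These functions have $Y$-frequency zero, and
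$$
\sum_{n\in J}b_n\leq1,\qquad b_n\geq\psi_n\Big(1-\sum_{m\ne n}\psi_m\Big).
$$
The function $\psi_n$ is constant on the orbits of $R_n$, and $\int_\TT\psi\leq1/(2K)$. So \eqref{equi} gives
\begin{equation}\label{half}
\widetilde b_n(\Gamma_Sx):=\int_{M_{R_n}}b_n(\Gamma_Srx)\,dr\geq\tfrac12\,\psi_n(\Gamma_Sx).
\end{equation}

The $b_n$ hardly overlap, but their averages do. Let
$$
\Omega=\big\{x\in M_S:\ |\kappa^{(j)}(x)|_\TT\leq c_0K^{-j-1}\ \text{ for } 0\leq j\leq l\big\}.
$$
If $c_0$ is small enough in terms of $q$ and $l$, then \eqref{binomial} shows that $\psi_n=1$ on $\Omega$ for all $n\in J$. As $\kappa^{(0)},\dots,\kappa^{(l)}$ are linearly independent,
\begin{equation}\label{volume}
|\Omega|\gtrsim K^{-(l+1)(l+2)/2}.
\end{equation}

\smallskip
\emph{Step 3: the test functions.}
The range of $E_0$ is invariant under right translations and contains a nonzero smooth function. By compactness, it contains finitely many smooth functions $\theta^1,\dots,\theta^I$ such that
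$$
\tfrac12\leq\max_i|\theta^i(x)|\leq1,\qquad x\in M_S .
$$
Then $\theta^i_n=\theta^i\circ\alpha^n$ lies in the range of $E_n$ and obeys the same bounds. For signs $\varepsilon=(\varepsilon_n)_{n\in J}$ put
$$
g^i_\varepsilon=\sum_{n\in J}\varepsilon_n\,b_n\,\theta^i_n .
$$
We have $|g^i_\varepsilon|\leq1$. The norm of $A^n$ is $O(K^{s-1})$ for $n\in J$, so the Lipschitz constant of $g^i_\varepsilon$ is $O(K^{s+2})$. Hence
\begin{equation}\label{holder}
\|g^i_\varepsilon\|_{C^\sigma}\lesssim K^{(s+2)\sigma}.
\end{equation}

The function $b_n\theta^i_n$ has $Y$-frequency $c+n\mu$, so it is annihilated by $E_m$ for $m\ne n$. Since $R_n$ is normal and $\chi_n$ is invariant under conjugation, we also have $\theta^i_n(\Gamma_Srx)=\chi_n(r)\theta^i_n(\Gamma_Sx)$ for $r\in R_n$. Therefore
$$
Eg^i_\varepsilon=\sum_{n\in J}\varepsilon_n\,\widetilde b_n\,\theta^i_n .
$$
Average over the signs. By Jensen's inequality and \eqref{half}, at every point of $\Omega$,
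$$
\sum_{i=1}^I\mathbb E_\varepsilon|Eg^i_\varepsilon|^p
\geq\sum_{i=1}^I\Big(\frac14\sum_{n\in J}|\theta^i_n|^2\Big)^{p/2}
\gtrsim K^{p/2}.
$$
Integrating and using \eqref{volume}, we find $i$ and $\varepsilon$ such that
$$
\|Eg^i_\varepsilon\|_p\gtrsim K^{\frac12-\frac{(l+1)(l+2)}{2p}} .
$$
By \eqref{degree} we have $(l+1)(l+2)\leq s(s-1)<p$, so the exponent is positive. In view of \eqref{holder}, $E$ is not of type $(\sigma,p)$ for small $\sigma$. This contradicts \eqref{Eregular}.
\end{proof}

We can now conclude.

\begin{proof}[Proof of Theorem \ref{main}]
Part (I) is contained in Lemma \ref{flat}.

For (II) we complete the inductive step. By Proposition \ref{rotating}, $\fr$ is invariant under $A$, and hence under every $A^t$. So $E_ng=\langle g,\chi_n\rangle\chi_n$, and $E$ is the model operator of the integral character $\eta|_\fr$ on $M_S$. The degree $k$ of this character is at least one, because $\eta((A-I)Y)=\mu\ne0$. It is at most $s-1$, because $(A-I)^s=0$.

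If $k\geq2$, then $p>k(k+1)$, that is, $\sigma_k(p)>0$. Proposition \ref{curve} then contradicts \eqref{Eregular}. Hence $k=1$, and $t\mapsto\eta\circ A^t|_\fr$ parametrizes a line in $\fr^*$. By \eqref{swept}, the set $\cO_\pi|_\fh$ is the inverse image of this line in $\fh^*$. By \eqref{saturated}, $\cO_\pi$ is its inverse image in $\fn^*$. So $\cO_\pi$ is flat, and the induction is complete.

It follows that, for a non-flat orbit, $P_\pi$ fails to map some space $C^\sigma$ into $L^p$. It is therefore unbounded on $L^p$ and, being self-adjoint, on $L^{p'}$.

For (III), let $A$ be the $s\times s$ unipotent Jordan block. Let $N=\RR^s\rtimes\RR$, where $t$ acts by $A^t$, and let $\Gamma=\ZZ^s\rtimes\ZZ$. The group $N$ has step $s$. Take an integral character $\eta$ of $\RR^s$ of degree $s-1$, and let $\pi$ be induced from $e(\eta)$. Its orbit is the inverse image in $\fn^*$ of the curve $\{\eta\circ A^t\}$. This orbit has dimension two and its affine hull has dimension $s\geq3$, so it is not flat. By Proposition \ref{fibres}, $\pi$ occurs in $L^2(M)$. Theorem \ref{two} applies with $k=s-1$, and $\sigma_{s-1}(s(s-1))=0$.
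\end{proof}

\begin{remark}
At the critical exponent, H\"older functions cannot always be replaced by $L^p$ functions. For $k=2$ and $p=6$ the best constant in \eqref{restriction} is unbounded in $K$ \cite{B}. So the three-step projection in (III) maps every H\"older function into $L^6$, but it is unbounded on $L^6$ by Theorem \ref{two} (II).
\end{remark}

\begin{remark}
Two questions are not answered here. For two-dimensional orbits and $2k<p\leq k(k+1)$, Theorem \ref{two} reduces boundedness on $L^p$ to the removal of the factor $K^\epsilon$ from \eqref{restriction}, which we do not address. For a non-flat orbit of dimension four or more, Theorem \ref{main} bounds the critical exponent from above but does not compute it. In particular, we do not know whether every primary projection maps H\"older functions into $L^p$ for some $p>2$.
\end{remark}

\end{document}
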